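\documentclass[a4paper, leqno, oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{proposition}{Proposition}

\DeclareMathOperator{\Cay}{Cay}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title[Hamilton decompositions with torsion generators]{Hamilton decompositions of one-ended abelian Cayley graphs with torsion generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every one-ended Cayley graph of an abelian group of sufficiently large finite degree decomposes into Hamilton double rays and at most one perfect matching.
This solves a problem of Erde, Lehner and Pitz for all but finitely many degrees.
The remaining degrees are reduced to a special case of the Linear Arboricity Conjecture.
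\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Alspach~\cite{alspach} says that every connected Cayley graph of even degree on a finite abelian group can be decomposed into Hamilton cycles.
In an infinite graph the role of a Hamilton cycle can be taken by a \textit{Hamilton double ray}, i.e., a two-way infinite path through all vertices.
Nash-Williams~\cite{nw} found such a double ray in every connected Cayley graph of a finitely generated infinite abelian group.

By a \textit{Hamilton decomposition} of an infinite $\Delta$-regular graph we mean a partition of its edge set into $\lfloor \Delta/2 \rfloor$ Hamilton double rays and, if $\Delta$ is odd, one perfect matching.
In a graph with two ends, the parity of the finite cuts can rule out such a decomposition, see~\cite{bhmw, el}.
There is no such obstruction if the graph is \textit{one-ended}, i.e., if the deletion of finitely many vertices always leaves exactly one infinite component.

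For a finite generating set $S = -S$ of an abelian group $\Gamma$ with $0 \notin S$, let $\Cay(\Gamma,S)$ be the corresponding simple Cayley graph, which has degree $|S|$.
Erde, Lehner and Pitz proved the one-ended version of Alspach's conjecture in the absence of torsion generators.

\begin{proposition}\cite[Thm.~1.1]{elp}
If $\Cay(\Gamma,S)$ is one-ended and all elements of $S$ have infinite order, then $\Cay(\Gamma,S)$ has a Hamilton decomposition.
\end{proposition}

Their proof colours each edge by its generator, so that all monochromatic components are double rays, and then joins these double rays by recolouring finitely many edges at a time.
A generator of finite order contributes infinitely many finite cycles instead, and no finite recolouring removes them all.
They left the case of torsion generators as an open problem~\cite[Problem~1]{elp}.
The following theorem solves it for all but finitely many degrees.

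\begin{theorem}\label{thm:main}
There is a constant $\Delta_0$ with the following property.
Let $G = \Cay(\Gamma,S)$ be a one-ended Cayley graph of an abelian group and let $T$ be the set of elements of finite order in $S$.
If
\[
|T| \leq 11, \qquad |T| > \Delta_0 \qquad \text{or} \qquad |T| \leq |S|/2,
\]
then $G$ has a Hamilton decomposition.
In particular, this is the case whenever the degree of $G$ is at most $15$ or greater than $2\Delta_0$.
\end{theorem}

We obtain Theorem~\ref{thm:main} from a reduction to finite graphs that works in every degree.
A \textit{linear forest} is a disjoint union of finite paths.
The Linear Arboricity Conjecture of Akiyama, Exoo and Harary~\cite{aeh3} states that every finite $\Delta$-regular graph decomposes into $\lceil (\Delta+1)/2 \rceil$ linear forests.
Let us call a finite set $U = -U$ of non-zero torsion elements \textit{good} if $|U|$ is even and $\Cay(\gen{U},U)$ decomposes into $|U|/2+1$ linear forests, as this conjecture predicts.

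\begin{theorem}\label{thm:reduction}
Let $G$, $S$ and $T$ be as in Theorem~\ref{thm:main} and let $|S \setminus T| = 2k$.
Let $T^\circ = T$ if $|T|$ is even, and otherwise obtain $T^\circ$ from $T$ by removing an element of order~$2$.
If $T^\circ$ is a disjoint union of at most $\lceil k/4 \rceil$ good sets, in particular if $T^\circ$ is good, then $G$ has a Hamilton decomposition.
\end{theorem}

The proof of Theorem~\ref{thm:reduction} is self-contained, whereas the constant $\Delta_0$ comes from a recent preprint~\cite{lac} which proves the Linear Arboricity Conjecture for large degrees.
We do not settle the degrees from $16$ to $2\Delta_0$ unconditionally.
However, any counterexample there would refute two conjectures about finite graphs.

\begin{corollary}\label{cor:conj}
If Alspach's conjecture or the Linear Arboricity Conjecture is true, then every one-ended Cayley graph of finite degree on an abelian group has a Hamilton decomposition.
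\end{corollary}

Section~3 opens with the observation that any complete solution of the problem has to prove a bound on linear arboricity that is almost as strong as the one we use.

\section{Preliminaries}

Our graph-theoretic terminology follows~\cite{diestel}, and groups are written additively.
We use the notation $\Cay(\Gamma,S)$ also when $S$ does not generate $\Gamma$.
An edge $\{x,x+s\}$ is called an \textit{$s$-edge}.
Translations are automorphisms of $\Cay(\Gamma,S)$, and we write $L+u$ for the translate of a subgraph $L$ by $u \in \Gamma$.
Linear forests in a graph are taken to be spanning, so some of their paths may be single vertices.

Two elements of infinite order are \textit{parallel} if they have a common non-zero multiple.
This is an equivalence relation.
For a generating set $S$, the graph $\Cay(\Gamma,S)$ is one-ended if and only if $\Gamma$ has torsion-free rank at least~$2$, see~\cite[Sect.~2]{elp}.
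In this case $S$ contains two non-parallel elements of infinite order.
If $g$ and $v$ are such elements and $H$ is a finite subgroup, then every coset of $H+\gen{g}$ meets every coset of $H+\gen{v}$ in a finite set.

We shall need the following known cases of the Linear Arboricity Conjecture.
\begin{enumerate}
\item[(LA)] There is a constant $\Delta_0$ such that every finite simple $\Delta$-regular graph with $\Delta \in \{0,2,4,6,8,10\}$ or $\Delta \geq \Delta_0$ decomposes into $\lceil (\Delta+1)/2 \rceil$ linear forests.
\end{enumerate}
The degrees $0$ and $2$ are trivial.
See~\cite{aeh4} for degree~$4$, \cite{ep} for degrees $6$ and~$8$, \cite{guldan} for degree~$10$ and~\cite{lac} for large degrees.

As in~\cite{elp} and~\cite{liu}, we modify edge-colourings along $4$-cycles.
A $4$-cycle $xyy'x'$ is \textit{alternating} if $xy$ and $x'y'$ have one colour $c$, while $xx'$ and $yy'$ have another colour~$c'$.
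To \textit{switch} it means to exchange $c$ and $c'$ on these four edges.
This preserves all degrees in all colour classes.
If the class of $c$ is $2$-regular, the effect on its components is as follows, and the same applies to~$c'$.
\begin{enumerate}
\item[(S1)] If $xy$ and $x'y'$ lie in different components, at least one of which is a cycle, then these merge into one component.
\item[(S2)] If $xy$ and $x'y'$ lie on different double rays, then these are replaced by two double rays, each of which has a tail in both of the old ones.
\item[(S3)] If $xy$ and $x'y'$ lie on one double ray, which can be directed so that it runs from $x$ to $y$ and from $x'$ to $y'$, then it is replaced by a double ray on the same vertex set.
\end{enumerate}

\section{Theorems}

Let us first see why linear arboricity cannot be avoided.
Let $F$ be a connected $2d$-regular Cayley graph of a finite abelian group $H$.
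The Cartesian product of $F$ with the square grid is a one-ended Cayley graph of $H \times \Z^2$ of degree $2d+4$.
A Hamilton decomposition of it induces a decomposition of each copy of $F$ into $d+2$ linear forests.
This is just one more than the number we require of good sets.

The next lemma turns linear forests into double rays.
We write $F \,\square\, \Z$ for the Cartesian product of a graph $F$ with the double ray on~$\Z$.

\begin{lemma}\label{lem:cylinder}
Let $F$ be a finite $2d$-regular graph that decomposes into $d+1$ linear forests.
Then $F \,\square\, \Z$ decomposes into $d+1$ spanning subgraphs all of whose components are double rays invariant under the map $(h,n) \mapsto (h,n+2)$.
\end{lemma}

\begin{proof}
Define a multigraph on $V(F)$ that has one edge for each path of each forest.
This edge joins the endvertices of the path, and is a loop if the path is trivial.
Every vertex has degree $2(d+1)-2d = 2$ in this multigraph.
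By directing its cycles, we can direct the paths so that every vertex of $F$ is the first vertex of exactly one path and the last vertex of exactly one path.

For a path $P$ from $p$ to $q$, join its copies $P \times \{n\}$ with $n \in \Z$ by the edges $(q,n)(q,n+1)$ for even $n$ and the edges $(p,n)(p,n+1)$ for odd $n$.
This yields a double ray on $V(P) \times \Z$ with the required invariance.
Every edge of $F \,\square\, \Z$ lies on exactly one of these double rays, and those which come from any one forest partition the vertex set.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:reduction}, we fix $G$ as in that theorem and let $H$ be the finite group $\gen{T}$.
We colour the edges of $G$ with $\lfloor |S|/2 \rfloor$ \textit{ordinary} colours and, if $|S|$ is odd, one \textit{special} colour.
A colouring is \textit{linear} if every ordinary colour class is a spanning union of disjoint double rays and the special class, if present, is a perfect matching.

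\begin{lemma}\label{lem:standard}
There are a linear colouring $\chi_0$ of $G$, an element $b \in S \setminus T$, an integer $N \geq 1$ and, for every ordinary colour $c$, non-parallel elements $g_c, v_c \in S \setminus T$ such that the following holds:
\begin{enumerate}
\item The $b$-edges form a colour class.
\item The colouring $\chi_0$ is invariant under translation by $b$ and by all elements of~$N\Gamma$.
\item Every component of colour $c$ is invariant under translation by $2g_c$ and consists of $s$-edges with $s \in T \cup \{g_c\}$.
\item The class of colour $c$ is invariant under translation by $v_c$, and every $v_c$-edge $e$ has the same colour as $e+g_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ contain one element from each of the $k$ pairs $\{g,-g\}$ in $S \setminus T$.
The set $I$ has at least two classes of parallel elements.
Choose $b$ in a smallest class, say of size $m \leq k/2$, and choose $b' \in I$ outside this class.
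If $m = 1$, let $A := I \setminus \{b\}$.
Otherwise, let $A$ consist of all elements of $I \setminus \{b'\}$ that are not parallel to $b$.
In the second case we have $k \geq 4$ and $|A| = k-m-1 \geq k/2-1$, so $|A| \geq k/4$ holds in both cases.
Hence we can partition $T^\circ$ into sets $T_g$ for $g \in I$, each good or empty, such that $T_g = \emptyset$ for all $g \notin A$.

We colour the graphs $G_g := \Cay(\Gamma, T_g \cup \{g,-g\})$ with disjoint sets of ordinary colours.
If $T_g = \emptyset$, then all edges of $G_g$ receive the same colour.
Otherwise $g$ is not parallel to $b$, so we can extend these two elements to a maximal $\Z$-linearly independent family $g, b, z_3, \dots, z_r$ in $\Gamma$.
Put
\[
K := H+\gen{g} \qquad \text{and} \qquad \Lambda_g := \gen{2g, b, z_3, \dots, z_r}.
\]
Then $\Lambda_g$ has finite index in $\Gamma$, and $K \cap \Lambda_g = \gen{2g}$ by linear independence.
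The map $(h,n) \mapsto h+ng$ identifies $\Cay(H,T_g) \,\square\, \Z$ with $G_g[K]$.
Since $\Cay(H,T_g)$ consists of copies of $\Cay(\gen{T_g},T_g)$, Lemma~\ref{lem:cylinder} yields a colouring of $G_g[K]$ with $|T_g|/2+1$ colours.
Fix a representative $x$ of each coset of $K+\Lambda_g$.
For every edge $e$ of $G_g[K]$ and every $\lambda \in \Lambda_g$, give $e+x+\lambda$ the colour of $e$.
This is well defined, because the colouring of $G_g[K]$ is invariant under $K \cap \Lambda_g$.
The resulting colouring of $G_g$ is invariant under $\Lambda_g$, and on each coset of $K$ it is a translate of the colouring of~$G_g[K]$.

Finally, if $T \setminus T^\circ = \{t\}$, we give the special colour to the $t$-edges.
We have now defined a linear colouring $\chi_0$ with $|T^\circ|/2+k = \lfloor |S|/2 \rfloor$ ordinary colours.
Property~(1) holds as $b \notin A$.
Property~(2) holds if $N$ is a common multiple of the indices of the groups $\Lambda_g$.
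We obtain~(3) by setting $g_c := g$ for all colours $c$ used on~$G_g$.

If $g_c$ is not parallel to $b$, we set $v_c := b$, and (4) follows from (1) and~(2).
Otherwise we set $v_c := b'$.
In this case the class of $c$ consists of all $g_c$-edges and is invariant under every translation.
If $m \geq 2$, then all $b'$-edges have the same colour.
If $m = 1$, then $g_c = b$ and (2) applies.
So (4) holds in this case too.
\end{proof}

We refer to the monochromatic components of $\chi_0$ as \textit{lines}, and to those of colour $c$ as \textit{$c$-lines}.
Lines of the special colour are single edges.
A colouring $\chi$ is \textit{admissible} if it is linear and differs from $\chi_0$ on only finitely many edges, which we call \textit{changed}.
It \textit{touches} a line if that line contains a changed edge.

An untouched line is still a monochromatic component of $\chi$.
Furthermore, a vertex that gains an edge of some colour also loses one.
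Thus we have:
\begin{enumerate}
\item[$(\ast)$] If a changed edge has colour $c$ in $\chi_0$ or in $\chi$, then both its endvertices lie on $c$-lines touched by $\chi$.
\end{enumerate}
Note also that every monochromatic double ray of $\chi$ eventually follows a line in each of its two directions.

Our plan is to pass through a sequence of admissible colourings in which larger and larger finite sets lie on a single double ray of each ordinary colour.
In each step we close finitely many double rays up to cycles, merge these cycles and open them again.
This scheme is due to Erde, Lehner and Pitz~\cite{elp}.
They can use that in their initial colouring every parallelogram spanned by two generators is alternating, which is false for $\chi_0$.
We compensate for this with the invariance under~$b$.
Two preparatory switches move a given colour onto two $b$-edges, and a third switch then joins lines that need not share any alternating $4$-cycle.

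Call two distinct lines of an ordinary colour $c$ \textit{linked} if some admissible colouring has a component of colour $c$ with a tail in each of them.

\begin{lemma}\label{lem:linked}
For every ordinary colour $c$, the graph on the $c$-lines in which linked lines are adjacent is connected.
\end{lemma}

\begin{proof}
Let $\beta$ be the colour of the $b$-edges in $\chi_0$.
For any other edge $e = xy$, let $Q(e)$ be the $4$-cycle with vertices $x, y, y+b, x+b$.
It is alternating in $\chi_0$ by (1) and~(2).

We claim that switching $Q(e)$ in $\chi_0$ gives an admissible colouring.
The two $b$-edges of $Q(e)$ lie on different lines or point in the same direction on one line, so (S2) or (S3) applies to $\beta$.
If $e$ has the special colour, there is nothing more to check.
Otherwise, let $L$ be the line containing $e$.
If $L+b \neq L$, then (S2) applies.
If $L+b = L$, then translation by $b$ is an automorphism of $L$ of infinite order.
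It therefore preserves the direction of $L$, and (S3) applies.
This proves the claim.

As $G$ is connected, it is enough to consider an edge $xy$ whose endvertices lie on distinct $c$-lines $L \ni x$ and $M \ni y$, and to join $L$ to $M$ by a sequence of linked lines.
If $c = \beta$, then switching $Q(xy)$ shows that $L$ and $M$ are linked.

So let $c \neq \beta$.
For any $c$-line $L'$, switching $Q(e)$ for an edge $e$ of $L'$ shows that $L'$ and $L'+b$ are equal or linked.
Hence we may assume that $M$ is not of the form $L+nb$ with $n \in \Z$.
Then the sets $V(L)+\gen{b}$ and $V(M)+\gen{b}$ are disjoint.

Choose an edge $e$ of $L$ at $x$ and an edge $f$ of $M$ at $y$, and switch both $Q(e)$ and~$Q(f)$.
The lines affected by the first switch lie in $V(L)+\gen{b}$ and those affected by the second lie in $V(M)+\gen{b}$, so the result is admissible.
The edges $\{x,x+b\}$ and $\{y,y+b\}$ now have colour $c$.
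The first lies on a double ray within $V(L) \cup V(L+b)$, and the second on a double ray within $V(M) \cup V(M+b)$.

The other two edges of $Q(xy)$ have a common colour $c'$ in $\chi_0$.
They run between $V(L)+\gen{b}$ and $V(M)+\gen{b}$, so $c' \notin \{c,\beta\}$ and the class of $c'$ is still as in $\chi_0$.
Thus we can switch $Q(xy)$, and by the claim this creates no cycle of colour~$c'$.
By~(S2) we obtain an admissible colouring which shows that one of $L$ and $L+b$ is linked to one of $M$ and~$M+b$.
\end{proof}

We can now extend the Covering Lemma of~\cite{elp} to our colourings.

\begin{lemma}\label{lem:cover}
Let $\chi$ be an admissible colouring, $c$ an ordinary colour and $X$ a finite set of vertices.
Then there is an admissible colouring that agrees with $\chi$ on all edges incident with $X$ and in which $X$ lies in one component of colour $c$.
\end{lemma}

\begin{proof}
Write $g := g_c$ and $v := v_c$.
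For a $c$-line $L$, the translates $L+jv$ with $j \in \Z$ are distinct $c$-lines by (3) and~(4).
We call the set of these lines a \textit{sheet}, and we call two distinct sheets \textit{linked} if some line of one is linked to some line of the other.
By Lemma~\ref{lem:linked} there is a finite set $\mathcal{S}$ of sheets which is connected with respect to this relation and contains the sheet of every $c$-line that meets $X$ or is touched by $\chi$.
By~$(\ast)$, every component of colour $c$ that meets $X$ has its tails in sheets of $\mathcal{S}$.

Our first aim is to realise all links between sheets of $\mathcal{S}$ simultaneously.
Let $\psi$ be an admissible colouring witnessing that $\sigma, \tau \in \mathcal{S}$ are linked.
For $(i,j) \in \Z^2$, translation by $w = 2N(ig+jv)$ preserves $\chi_0$ and every sheet.
So the translate of $\psi$ by $w$ is a witness as well.
The map $(i,j) \mapsto w$ is injective, and by~(3) the stabiliser of a line has torsion-free rank at most~$1$.
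Hence for any two lines $L$ and $L'$, the pairs $(i,j)$ with $L+w = L'$ are collinear in the plane.
Finitely many collinear sets do not cover $\Z^2$.
We may therefore assume that no line touched by $\psi$, of whatever colour, meets $X$ or is touched by $\chi$.

Now apply the changes made by $\psi$ in addition to those made by $\chi$.
They concern disjoint sets of edges.
By~$(\ast)$, in each colour class they take place within the vertex sets of disjoint families of lines.
Thus the new colouring is admissible, and it retains all components of $\chi$ and of $\psi$ that are not lines.
It also retains the colours of all edges incident with $X$ and all components of $\chi$ that meet $X$.
Repeating this for every linked pair in $\mathcal{S}$, we arrive at an admissible colouring $\chi'$ which has, for each such pair, a component of colour $c$ with a tail in each of the two sheets.

Next we choose the $4$-cycles to be switched.
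Let $\mathcal{S}' \supseteq \mathcal{S}$ be a finite set of sheets covering all $c$-lines touched by $\chi'$.
For each $\sigma \in \mathcal{S}'$ we do the following.
Number its lines as $L_j = L_0+jv$ and choose $p \geq 1$ such that all those which meet $X$ or are touched by $\chi'$ are among $L_1, \dots, L_{2p-1}$.
Direct $L_0$, and direct every $L_j$ accordingly.
For $1 \leq j \leq 2p$ fix a finite subpath of $L_j$, its \textit{core}, containing all vertices of $L_j$ that lie in $X$ or on an edge changed by $\chi'$.
Deleting the core leaves a left and a right tail.

Every $g$-edge $e$ of $L_j$ forms a $4$-cycle together with the edge $e+v$ of $L_{j+1}$ and two $v$-edges.
This cycle is alternating in $\chi_0$ by (3) and~(4).
We select such cycles outside the cores, both on the left and on the right.
On each side we first select one between $L_j$ and $L_{j+1}$ for every $j \in \{1, \dots, 2p\}$, and call it a \textit{connector}.
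Then we select one for every odd $j \in \{1, \dots, 2p-1\}$, further out than all connectors on these two lines, and call it a \textit{cap}.

We can make these choices, over all sheets of $\mathcal{S}'$, so that the selected cycles are pairwise disjoint and the lines containing their $v$-edges are pairwise distinct and untouched by $\chi'$.
Indeed, every tail of $L_j$ has infinitely many $g$-edges, since $H$ is finite.
By~(3), a line containing a $v$-edge lies in a coset of $H+\gen{v}$ and therefore meets $L_j$ in a finite set.
So at each choice only finitely many candidates are excluded.
Moreover, the two $v$-edges of one candidate lie in different cosets of $H+\gen{v}$.

All selected cycles are alternating in $\chi'$.
By~(S2), switching any number of them creates no cycle in a colour other than $c$.
From now on we only need to consider the colour~$c$.

Switch all caps.
Let $W$ be the finite set of vertices that lie between the two cap edges on one of the lines $L_1, \dots, L_{2p}$ of a sheet in $\mathcal{S}'$.
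By~$(\ast)$, no edge of colour $c$ leaves $W$ any more, so $W$ is partitioned into cycles.
All other components are double rays, namely untouched lines and pairs of tails joined by an edge of a cap.
Call the subpath of a line from its core to one of its cap edges an \textit{arm}.
Every arm lies on one of the cycles.
Conversely, each of the cycles contains an edge of a cap, because $\chi'$ is linear, and hence contains an arm.

Now go through the connectors with $j < 2p$ in all sheets of $\mathcal{S}'$.
Switch a connector if its two edges of colour $c$ lie on different cycles at that moment.
By~(S1) this merges the two cycles.
Afterwards the vertices of all left arms of a sheet $\sigma$ lie on one cycle, and so do those of all its right arms.
Since $L_{2p}$ is untouched by $\chi'$, its two arms were on a common cycle from the start.
So one cycle $Z_\sigma$ contains the vertices of all arms of $\sigma$, and every cycle of colour $c$ is of this form.

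Let $D$ be a component of colour $c$ in $\chi'$ that meets $W$, with tails in the sheets $\sigma$ and $\tau$ say.
As the lines are unchanged outside their cores, $D$ contains exactly two cap edges, one for each of its tails.
The subpath of $D$ between them contains $V(D) \cap W$, an arm of $\sigma$ and an arm of $\tau$, and it was not affected by switching the caps.
Hence $Z_\sigma = Z_\tau$, and this cycle contains $V(D) \cap W$.
The components that realise the links in $\mathcal{S}$ have their tails in touched lines and therefore meet $W$.
So all sheets of $\mathcal{S}$ have the same cycle $Z$.
Applying the same argument to the components that meet $X$, we get $X \subseteq V(Z)$.

Finally, for each cycle of colour $c$ choose one sheet $\sigma$ such that this cycle is $Z_\sigma$, and switch the right connector between the lines $L_{2p}$ and $L_{2p+1}$ of $\sigma$.
The line $L_{2p+1}$ is still a component, and different cycles use different sheets.
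By~(S1) every cycle is merged into a double ray.
The resulting colouring is admissible and has a component of colour $c$ containing $X$.
It agrees with $\chi$ on the edges incident with~$X$, since no selected $4$-cycle meets $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Enumerate $\Gamma$ as $x_1, x_2, \dots$ and let $c_1, c_2, \dots$ be a sequence of ordinary colours in which each of them occurs infinitely often.
Put $X_1 := \{x_1\}$.
For $n = 1, 2, \dots$ obtain $\chi_n$ by applying Lemma~\ref{lem:cover} to $\chi_{n-1}$, $c_n$ and $X_n$.
Then choose a finite path $P_n$ of colour $c_n$ in $\chi_n$ that contains $X_n$, and put $X_{n+1} := V(P_n) \cup \{x_{n+1}\}$.

The edges incident with $X_n$ keep their colours from $\chi_{n-1}$ onwards.
Hence the colourings $\chi_n$ converge to a colouring in which all ordinary classes are spanning and $2$-regular, and the special class, if present, is a perfect matching.
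Each path $P_n$ has colour $c_n$ in this limit.
So any two vertices are joined by a path of every ordinary colour, which makes every ordinary class a Hamilton double ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Delta_0$ from (LA), and define $k$ and $T^\circ$ as in Theorem~\ref{thm:reduction}.
If $|T| \leq 11$ or $|T| > \Delta_0$, then $T^\circ$ is good by (LA).
If $|T| \leq |S|/2$, then $|T^\circ| \leq 2k$.
In this case we partition $T^\circ$ into at most $k$ pairs, each consisting of two inverse elements or of two elements of order~$2$.
By grouping the pairs in fours, we partition $T^\circ$ into at most $\lceil k/4 \rceil$ symmetric sets of even size at most~$8$.
These are good by~(LA).
So Theorem~\ref{thm:reduction} applies in all three cases.

If $|S| \leq 15$, then $|T| \leq 11$ because $k \geq 2$.
If $|S| > 2\Delta_0$, then $|T| > \Delta_0$ or $|T| \leq |S|/2$.
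\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By Theorem~\ref{thm:reduction} it is enough to show that $T^\circ$ is good.
Under the Linear Arboricity Conjecture this is immediate.
So assume Alspach's conjecture, let $|T^\circ| = 2d > 0$ and decompose $\Cay(\gen{T^\circ},T^\circ)$ into Hamilton cycles $C_1, \dots, C_d$.
Each of them has more than $2d$ edges.

We successively choose edges $e_i \in E(C_i)$ that together form a linear forest.
Suppose that $e_1, \dots, e_{i-1}$ form $q$ non-trivial paths.
These have $i-1-q$ inner vertices in total.
So at most $2(i-1-q)+q < 2d$ edges of $C_i$ meet an inner vertex or join the two endvertices of one of the paths, and any other edge of $C_i$ can serve as $e_i$.
The paths $C_i - e_i$ and the forest formed by $e_1, \dots, e_d$ are the required $d+1$ linear forests.
\end{proof}

\end{document}
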